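\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\O{\Omega}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\pa{\partial}
\def\sex{{s_{\rm ex}}}
\def\wto{\rightharpoonup}
\def\leads{\rightsquigarrow}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Singular $p$-Laplacian parabolic system without forces: non-uniqueness of regular solutions and of their extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We study the IBVP for the unforced singular $p$-Laplacian system in bounded or exterior domains. In the range of the $L^s$ existence theory, we prove that the solutions which are regular for $t>0$ are determined by their initial data if and only if $s\ge\frac{2p}{p+2\sqrt{p-1}}$. Below this exponent, each datum in a dense set generates uncountably many solutions, all of them limits of solutions with smooth data. The main tool is a theorem which replaces an arbitrary force by a change of the initial datum.}

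\smallskip\noindent{\bf Keywords:} $p$-Laplacian system, non-uniqueness, $L^s$ data, extinction.

\smallskip\noindent{\bf Mathematics Subject Classification:} 35K92, 35A02, 35K67, 35B40.

\section{Introduction}

The gradient flow of the $p$-Dirichlet integral is the basic model of a quasilinear parabolic system. We are concerned with its singular version
\be\label{PF}
\begin{array}{rl}
u_t-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0&\mbox{ in }(0,\infty)\times\O,\\
u=0&\mbox{ on }(0,\infty)\times\pa\O,\\
u(0)=u_\circ&\mbox{ in }\O.
\end{array}
\ee
Here $\O\subset\R^n$ is a bounded or exterior $C^2$ domain and $u$ takes values in $\R^N$. Throughout the paper $n\ge2$, $N\ge2$ and $\frac{2n}{n+2}<p<2$.

Uniqueness for \eqref{PF} has two classical sources. The first is monotonicity, which makes the flow a contraction in $L^2$, see \cite{Br,Li}. The regularity theory is built on these finite energy solutions, see \cite{DB} and, for recent developments, \cite{BDGL,CDF}. The second is truncation. It gives contraction in every $L^s$ and a complete theory for integrable data \cite{BC,DH}, but it works only for a single equation. For systems with rough data one can still construct solutions by approximation, as in \cite{DHM} for the elliptic problem. For \eqref{PF} this was done by Crispo, Grisanti and Maremonti \cite[Theorem 9.2]{CGM}, in their study of extinction. They obtain a solution for any
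$$u_\circ\in L^s(\O),\qquad s\in(\sex,2),\qquad \sex:=\max\Big\{1,\,n\Big(\frac2p-1\Big)\Big\}.$$
This solution takes the datum strongly in $L^s$. For $t>0$ it has finite energy and square integrable second derivatives. Its uniqueness is left open in \cite{CGM}, unless $u_\circ\in L^2(\O)$.

Our aim is to settle this question. The answer is governed by the exponent
\be\label{sp}
s_p:=\frac{2p}{p+2\sqrt{p-1}}\in(1,2),
\ee
and below $s_p$ it is negative. Solutions are understood in the sense of Definition \ref{sol}, so they have all the regularity just described. The following theorems are proved in Sections \ref{uniq}, \ref{hide} and \ref{non}.

\begin{theorem}\label{main}
Let $\sex<s<s_p$. There is a dense subset of $L^s(\O)$ such that, for each $u_\circ$ in it, problem \eqref{PF} has uncountably many solutions. These data have compact support in $\O$ and are smooth except at one point. Each of the solutions takes the datum strongly in $L^\sigma(\O)$ for all $\sigma\in[1,s]$. Each of them is the limit, in $L^2(\O)$ for every $t>0$, of solutions whose data belong to $C_0^\infty(\O)$ and converge to $u_\circ$ in $L^s(\O)$.
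\end{theorem}

\begin{theorem}\label{unique}
Let $s_p\le s\le2$. Any two solutions of \eqref{PF}, with data $u_\circ,v_\circ\in L^s(\O)$, satisfy $\|u(t)-v(t)\|_s\le\|u_\circ-v_\circ\|_s$ for all $t>0$.
\end{theorem}

\begin{theorem}\label{ext}
Let $\sex<s<s_p$ and let $\O$ be bounded. There exist $u_\circ\in L^s(\O)$ and two solutions of \eqref{PF} with datum $u_\circ$ whose extinction times are different.
\end{theorem}

Thus, in the whole range of the existence theory, uniqueness holds if and only if $s\ge s_p$. The interval $(\sex,s_p)$ is not empty for every $p\in[\frac{2n}{n+1},2)$, however close to $2$, and also for $p$ slightly below $\frac{2n}{n+1}$. For these $p$ the scalar $L^1$ theory has no counterpart for systems, and the $L^2$ semigroup has no continuous extension to $L^s$ when $s<s_p$.

Theorem \ref{unique} is the easy half. It rests on the angle condition which describes $L^s$-dissipativity of linear systems, see Cialdea and Maz'ya \cite{CM}. A smaller range of exponents appears, for the linearized problem, in \cite[Section 4]{CGM}. The failure of the angle condition suggests an instability if one is free to choose the solution around which the system is linearized, that is, if a force is allowed. In \eqref{PF} there is no force, and this is the real difficulty. We overcome it with the next result. Here $S_U^f(t)z$ denotes the finite energy solution in $U$ with datum $z$ and right-hand side $f$, and $S_U:=S_U^0$.

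\begin{theorem}\label{force}
Let $U$ be a bounded Lipschitz domain, with the homogeneous Dirichlet or Neumann condition. Let $O\subset U$ be open and let $f\in L^1(0,T;L^2(U))$ vanish outside $O$. For any compact set $\mathcal Z\subset L^2(U)$ and any $\ve>0$ there exists $g\in C_0^\infty(O)$ such that
$$\|S_U(T)(z+g)-S_U^f(T)z\|_2\le\ve\qquad\mbox{for all }z\in\mathcal Z.$$
\end{theorem}

The point is that the same $g$ serves all the data $z$, although the system is nonlinear. The reason lies in the singular character of the diffusion. Where the gradient is very large the diffusivity is very small, so a rapidly oscillating datum freezes the region it occupies. The oscillation becomes extinct at a time which we can prescribe, and whatever was stored in the region is then released. Many small frozen balls act as a force.

To prove Theorem \ref{main} we repeat one such construction at a geometric sequence of scales shrinking to a point. Each scale receives one of two states from the smaller scale, and passes the other state to the larger one. Truncating the datum at even or at odd scales then gives different limits.

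The link between instability under rescaling and non-uniqueness goes back, for the Navier-Stokes equations, to Jia and \v Sver\'ak \cite{JS}, and it was exploited with a force in \cite{ABC}. The idea of distinguishing two solutions by the parity of the scales is in Coiculescu and Palasek \cite{CP}. Spiralling complex-valued solutions of linear parabolic equations were used by Mooney \cite{Mo} to produce singularities. The examples of non-uniqueness obtained by convex integration are of a different kind, since they concern non-convex energies \cite{MRS} or very weak solutions \cite{CT}. We know of no earlier example for the unforced problem \eqref{PF} among solutions which are regular for $t>0$. Our method uses $p<2$ in an essential way and says nothing about $p>2$.

The paper is organized as follows. Section \ref{not} contains the notation and three stability estimates. In Section \ref{uniq} we prove Theorem \ref{unique}. In Section \ref{freeze} we construct the oscillating solutions and describe their effect, and in Section \ref{hide} we deduce Theorem \ref{force}. In Section \ref{amp} we amplify the difference of two solutions by means of a common force. In Section \ref{stage} we remove that force. Finally, in Section \ref{non} we join the scales and prove Theorems \ref{main} and \ref{ext}.

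\section{Notation and preliminary results}\label{not}

We write $B_r$ for the open ball of radius $r$ centered at $0$, and $B:=B_1$. Functions are extended by zero when needed. The plane $\R^2\times\{0\}\subset\R^N$ is identified with $\C$. We set $A(\xi):=|\xi|^{p-2}\xi$. If $\Sigma=A(\xi+\xi')-A(\xi)$, it is well known that
$$|\Sigma|\le c(|\xi|+|\xi'|)^{p-2}|\xi'|,\qquad(|\xi|+|\xi'|)^{p-2}|\xi'|^2\le c\,\Sigma\cdot\xi'.$$
Since $p<2$, it follows that
\be\label{alg}
|\Sigma||\xi'|+|\Sigma|^{p'}+|\xi|^{2-p}|\Sigma|^2\le c\,\Sigma\cdot\xi',\qquad|\xi'|^p\le c\,(\Sigma\cdot\xi'+|\xi|^p).
\ee

A {\it body} is a closed ball or a closed spherical shell, with nonempty interior. We need three kinds of energy spaces. For the domain $\O$ we take $V(\O)=\widehat W_0^{1,p}(\O)\cap L^2(\O)$, where $\widehat W_0^{1,p}$ is the completion of $C_0^\infty$ in the norm $\|\nabla\cdot\|_p$. For a bounded Lipschitz domain $U$, the space $V(U)$ is either $W_0^{1,p}(U)$ or $W^{1,p}(U)$; on $B$ we always take the second. Finally, let $K_1,\dots,K_l\subset U$ be disjoint bodies and let $E$ be a union of connected components of $U\setminus\bigcup K_i$. Then $V(E)$ consists of the restrictions to $E$ of the elements of $V(U)$, which corresponds to the Neumann condition on the bodies. On bounded sets these spaces are compactly embedded in $L^2$, because $p>\frac{2n}{n+2}$.

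Let $E$ be any of the above sets, $z\in L^2(E)$ and $f\in L^1(0,T;L^2(E))$. The problem
\be\label{weak}
\langle u_t,\vp\rangle+(A(\nabla u),\nabla\vp)=(f,\vp)\quad\forall\vp\in V(E),\qquad u(0)=z,
\ee
has a unique solution $u(t)=S_E^f(t)z$ in $C([0,T];L^2(E))\cap L^p(0,T;V(E))$, see \cite{Br,Li}. It satisfies
\begin{align}
\|S^f_E(t)z-S_E^{\tilde f}(t)\tilde z\|_2&\le\|z-\tilde z\|_2+\int_0^t\|f-\tilde f\|_2,\label{contr}\\
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_p^p&\le\Big(\|z\|_2+\int_0^t\|f\|_2\Big)^2.\label{energy}
\end{align}
If $z\in V(E)$ and $f\in L^2(0,T;L^2(E))$, then $u_t\in L^2(0,T;L^2(E))$. If $f=0$, then
\be\label{free}
t\|\nabla u(t)\|_p^p\le\|z\|_2^2,\qquad\|u(t)\|_q\le\|z\|_q\quad\mbox{for }1\le q\le\infty.
\ee
The last bound holds because $A(\nabla u)\cdot\nabla(D\Theta(u))\ge0$ for every smooth convex $\Theta$. Under the Neumann condition the integral of $S_E(t)z$ is constant in time.

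A {\it local solution} in a bounded open set $U$ is a field in $C([t_0,t_1];L^2(U))\cap L^p(t_0,t_1;W^{1,p}(U))$ which solves \eqref{PF}$_1$ in the sense of distributions. If $u$ is a local solution, $\lambda,\mu>0$ and $a$ is $\mu$ times an orthogonal map of $\R^N$, then so is
\be\label{scal}
a\,u(t/\tau,x/\lambda),\qquad\tau=\mu^{2-p}\lambda^p.
\ee

\begin{definition}\label{sol}
Let $u_\circ\in L^s(\O)$, $1\le s\le2$. A map $u:(0,\infty)\to L^2(\O)\cap L^s(\O)$ is a solution of \eqref{PF} if $u(t)=S_\O(t-t')u(t')$ for $0<t'<t$ and $\|u(t)-u_\circ\|_s\to0$ as $t\to0^+$.
\end{definition}

\begin{remark}\rm
The solutions constructed in \cite[Theorem 9.2]{CGM} are of this kind. Conversely, if $s>1$, testing with a regularization of $|u|^{s-2}u$ and using H\"older's inequality gives $\nabla u\in L^{ps/2}((0,T)\times\O)$, as in \cite[Section 9]{CGM}. Since $\frac{ps}2>p-1$, our solutions satisfy the integral identity of \cite[Definition 9.1]{CGM} starting from $t=0$.
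\end{remark}

The first estimate is a vectorial form of the local estimate of Herrero and Pierre \cite{HP}. Its constants do not depend on the size of the solutions.

\begin{lemma}\label{local}
There exists $q_0=q_0(p)>2$ with the following property. Let $\zeta$ be a Lipschitz function with $0\le\zeta\le1$ and $\nabla\zeta$ of bounded support. Assume either that $u,v$ are local solutions and $\zeta$ has compact support in their domain, or that they solve \eqref{weak} in the same space with $f=0$. Set $w=u-v$ and $\Sigma=A(\nabla u)-A(\nabla v)$. Let $q=2$, or let $q=q_0$ and $w$ be bounded. Then, with $\kappa=\frac{pq}{2-p}$ and $X(t)=\int|w(t)|^q\zeta^\kappa$,
\be\label{loc1}
X'+\frac1c\int(\Sigma\cdot\nabla w)|w|^{q-2}\zeta^\kappa\le c\int|w|^{q-2+p}\zeta^{\kappa-p}|\nabla\zeta|^p\le c\|\nabla\zeta\|_\kappa^p\,X^{1-\frac{2-p}q}.
\ee
In particular, for $t'<t$,
\be\label{loc2}
X(t)^{\frac{2-p}q}\le X(t')^{\frac{2-p}q}+c\|\nabla\zeta\|_\kappa^p\,(t-t').
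\ee
\end{lemma}

\begin{proof}
We test the difference of the two systems with $|w|^{q-2}w\zeta^\kappa$ and get
$$\frac{X'}q+\int\big(\Sigma\cdot\nabla w-(q-2)|\Sigma||\nabla w|\big)|w|^{q-2}\zeta^\kappa\le\kappa\int|\Sigma||w|^{q-1}\zeta^{\kappa-1}|\nabla\zeta|.$$
By \eqref{alg}, if $q-2$ is small the bracket is at least $\frac12\Sigma\cdot\nabla w$, which controls $|\Sigma|^{p'}$. Young's inequality gives the first inequality in \eqref{loc1} and H\"older's inequality gives the second. An integration yields \eqref{loc2}.
\end{proof}

To measure how far a field is from being a solution we use, as in \cite{BE},
$$\Gamma(\xi,\sigma):=\tfrac1p|\xi|^p+\tfrac1{p'}|\sigma|^{p'}-\sigma\cdot\xi\ge0.$$
Taylor's formula at $\sigma=A(\xi)$ gives, since $p'>2$,
\be\label{taylor}
\Gamma(\xi,\sigma)\le c\,(|A(\xi)|+|\sigma|)^{p'-2}|\sigma-A(\xi)|^2.
\ee

\begin{lemma}\label{gap}
Let $Y\in C([0,T];L^2(B))\cap L^p(0,T;V(B))$ and $\sigma\in L^{p'}((0,T)\times B)$ satisfy $\langle Y_t,\vp\rangle+(\sigma,\nabla\vp)=(f,\vp)$ for all $\vp\in V(B)$. Then
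$$\|Y(T)-S_B^f(T)Y(0)\|_2^2\le2\int_0^T\!\!\int_B\Gamma(\nabla Y,\sigma).$$
\end{lemma}

\begin{proof}
Young's inequality, applied to $\sigma\cdot\xi'$ and to $A(\xi')\cdot\xi$, gives $(\sigma-A(\xi'))\cdot(\xi-\xi')\ge-\Gamma(\xi,\sigma)$. It remains to test the difference of the two equations with $Y-S_B^f(t)Y(0)$.
\end{proof}

A {\it system of holes} in $U$ is a finite union of closed balls whose concentric doubles are pairwise disjoint and contained in $U$. The next lemma relies on the usual extension argument for perforated domains \cite{CS}.

\begin{lemma}\label{holes}
{\rm(i)} Let $z\in L^2(U)$, $f\in L^1(0,T;L^2(U))$ and $\ve>0$. For every system of holes $K$ of sufficiently small measure,
$$\sup_{t\le T}\|S^f_{U\setminus K}(t)z-S_U^f(t)z\|_{L^2(U\setminus K)}\le\ve.$$
{\rm(ii)} There exists $c_0>0$ such that, for every system of holes $K$ in $B$, the field $S_{B\setminus K}(t)z$ is constant as soon as $\|z\|_2^{2-p}\le c_0t$.
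\end{lemma}

\begin{proof}
The shell $B_2\setminus\overline B_1$ is connected, since $n\ge2$. We extend a function from it to $B_1$ by subtracting the mean, reflecting, cutting off and adding the mean again. By Poincar\'e's inequality and scaling, every $e\in V(U\setminus K)$ then has an extension $\bar e\in V(U)$ with
\be\label{extension}
\|\bar e\|_{L^2(K)}\le c\|e\|_{L^2(U\setminus K)},\qquad\|\nabla\bar e\|_{L^p(K)}\le c\|\nabla e\|_{L^p(U\setminus K)},
\ee
where $c$ is independent of $K$.

(i) By \eqref{contr} we may assume that $f$ and the time derivative of $v=S_U^f(t)z$ are square integrable. Let $e=S^f_{U\setminus K}(t)z-v$. We test the problem in $U\setminus K$ with $e$ and the problem in $U$ with $\bar e$. By monotonicity and \eqref{extension},
$$\frac12\frac d{dt}\|e\|_2^2\le\int_K\big((v_t-f)\cdot\bar e+A(\nabla v)\cdot\nabla\bar e\big)\le c\|v_t-f\|_{L^2(K)}\|e\|_2+c\|\nabla v\|_{L^p(K)}^{p-1}\|\nabla e\|_p.$$
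By \eqref{energy}, the time integral of the right-hand side tends to $0$ with $|K|$.

(ii) By \eqref{extension} and the Sobolev-Poincar\'e inequality in $B$, the $L^2(B\setminus K)$ distance $d$ of the solution from its mean satisfies $d\le c\|\nabla u\|_p$, with $c$ independent of $K$. Hence $(d^2)'=-2\|\nabla u\|_p^p\le-2c^{-p}d^p$, and the claim follows.
\end{proof}

The proof of (ii) applies to any bounded Lipschitz domain, with a constant depending on the domain. Under the Dirichlet condition it gives extinction.

\section{Uniqueness for $s\ge s_p$}\label{uniq}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $1<q\le2$, and let $P$ be a symmetric linear map with spectrum in $[(q-1)k,k]$ for some $k>0$. Then $|P\xi-\frac{qk}2\xi|\le\frac{(2-q)k}2|\xi|$. Hence the angle between $\xi$ and $P\xi$ is at most $\arcsin\frac{2-q}q$.

Set $w=u-v$ and $\Theta(w)=\frac1s\big((\delta+|w|^2)^{s/2}-\delta^{s/2}\big)$, with $\delta>0$. Where $\nabla w\ne0$ we have
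$$A(\nabla u)-A(\nabla v)=\Big(\int_0^1DA(\nabla v+r\nabla w)\,dr\Big)\nabla w,\qquad\nabla(D\Theta(w))=D^2\Theta(w)\nabla w.$$
The two maps acting on $\nabla w$ are of the above type, with $q=p$ and $q=s$. The sum of the two angles is at most $\frac\pi2$ if
$$\Big(\frac{2-p}p\Big)^2+\Big(\frac{2-s}s\Big)^2\le1,$$
which is the condition $s\ge s_p$. Therefore the two left-hand sides have a nonnegative scalar product. The map $D\Theta$ is Lipschitz and vanishes at $0$, so $D\Theta(w)$ is an admissible test function for positive times. It follows that $\int\Theta(w)$ does not increase. Letting $\delta\to0$ we get $\|w(t)\|_s\le\|w(t')\|_s$ for $0<t'<t$, and we let $t'\to0$.
\end{proof}

\section{Oscillating solutions and frozen bodies}\label{freeze}

In this section we show that a suitable initial datum turns a body into a perfect insulator for a prescribed time, and then disappears.

\begin{definition}\label{fseq}
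A freezing sequence for a body $K$, with melting time $T$, is a sequence of bounded local solutions $G_m$, defined on $[0,T]$ in a fixed neighborhood $U_K$ of $K$, such that
\begin{itemize}
\item[\rm(a)] $G_m(0)$ is smooth and supported in the interior of $K$, and $G_m(T)=0$;
\item[\rm(b)] $|\nabla G_m|\to\infty$ in measure on $(0,T)\times K$;
\item[\rm(c)] $\sup_t\|G_m(t)\|_{L^2(U_K\setminus K)}+\|\nabla G_m\|_{L^p((0,T)\times(U_K\setminus K))}\to0$.
\end{itemize}
\end{definition}

The bound on $G_m$ may depend on $m$. The transformation \eqref{scal} maps a freezing sequence for $K$ into one for $\lambda K$, with melting time $\tau T$.

\begin{lemma}\label{osc}
Every body has a freezing sequence with any prescribed melting time $T>0$.
\end{lemma}

\begin{proof}
We may assume that $K$ is centered at $0$ and contained in $B_\rho$. We write $x_1+ix_2=re^{i\vartheta}$, and call $\{r=0\}$ the axis. For large integers $m$ we set
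$$\beta=\frac p{2-p},\qquad k_m=c_m(T-t)^{\frac1{2-p}}r^{-\beta},\qquad c_m^{2-p}=(2-p)(m^2+\beta^2)^{\frac{p-2}2}(m^2-\beta^2+2\beta).$$
Since $|\nabla(r^{-\beta}e^{im\vartheta})|^{p-2}=(m^2+\beta^2)^{\frac{p-2}2}r^2$, a direct computation shows that $k_me^{im\vartheta}$ solves \eqref{PF}$_1$ off the axis. Moreover $c_m$ is comparable with $m^\beta$, and
\be\label{ode}
(m/r)^pk_m^{p-1}=-(1+o(1))\,\pa_tk_m,
\ee
where $o(1)$ depends only on $m$.

Let $\chi_m$ be smooth and independent of $\vartheta$, with values in $[0,1]$. We take it supported in $K$, at distance at least $1/\log m$ from $\pa K$ and from the axis. We also require that, for large $m$, it equals $1$ on any given compact subset of the interior of $K$ which misses the axis. Let $G_m$ solve the Dirichlet problem in $B_\rho$ with datum $\chi_mk_m(0)e^{im\vartheta}$. It is bounded by \eqref{free}, and by \eqref{energy}
\be\label{size}
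2\int_0^T\|\nabla G_m\|_p^p\le\|G_m(0)\|_2^2\le c\,(m\log m)^{2\beta}.
\ee
By uniqueness $G_m$ inherits the rotation and reflection symmetries of its datum. So $G_m=\phi_me^{im\vartheta}$, with $\phi_m$ real and independent of $\vartheta$. In particular
\be\label{ang}
|\nabla G_m|\ge m|\phi_m|/r.
\ee

On $[0,T']$, with $T'<T$, the field $(\phi_m-k_m)_+e^{im\vartheta}$ vanishes near the axis and on $\pa B_\rho$. Where it is not zero it equals $G_m-k_me^{im\vartheta}$. Testing the difference of the two systems with it, we get $\phi_m\le k_m$ by monotonicity. In the same way $-\phi_m\le k_m$. Hence $G_m(T)=0$ and (a) holds.

Let $d_m$ be the distance from the support of $\chi_m$, and $\omega=\exp(md_m/2\rho)$. By \eqref{ang}, $|G_m||\nabla\omega|\le\frac12|\nabla G_m|\omega$. Testing with $G_m\omega$ we obtain
$$\int|G_m(t)|^2\omega+\int_0^t\!\!\int|\nabla G_m|^p\omega\le\|G_m(0)\|_2^2.$$
Outside $K$ we have $\omega\ge\exp\frac m{2\rho\log m}$, so (c) follows from \eqref{size}.

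Finally let $\zeta\ge0$ be smooth, independent of $\vartheta$, and compactly supported in the interior of $K$ off the axis. Testing with $\zeta e^{im\vartheta}$ and using \eqref{ang} and $|\phi_m|\le k_m$, we find
$$\frac d{dt}\int\phi_m\zeta=-\int|\nabla G_m|^{p-2}\Big(\nabla\phi_m\cdot\nabla\zeta+\frac{m^2}{r^2}\phi_m\zeta\Big)\ge-\int|\nabla G_m|^{p-1}|\nabla\zeta|-\int\Big(\frac mr\Big)^pk_m^{p-1}\zeta.$$
By \eqref{size}, the time integral of the first term on the right is $O((m\log m)^{\beta-1})$, because $2\beta/p'=\beta-1$. Together with \eqref{ode} this gives $\int(k_m-\phi_m)(t)\zeta=o(m^\beta)$, uniformly in $t$. The integrand is nonnegative. Hence $\phi_m/k_m\to1$ in measure on $(0,T)\times K$, and (b) follows from \eqref{ang}.
\end{proof}

\begin{proposition}\label{frozen}
Let $K_1,\dots,K_l$ be disjoint bodies in a bounded Lipschitz domain $U$, with freezing sequences $G_m^i$ and melting times $T^i\ge t_1$. Let $E$ be a union of components of $U\setminus\bigcup K_i$. Let $u_m$ be local solutions in $U$ on $[0,t_1]$, each of them bounded near the bodies, such that
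$$u_m(0)=G^i_m(0)+z^i\quad\mbox{in a fixed neighborhood of }K_i,\qquad z^i\in L^\infty.$$
If $\overline E\not\subset U$, assume also that $u_m$ solves \eqref{weak} in $U$ with $f=0$. Then:
\begin{itemize}
\item[\rm(i)] if $T^i=t_1$, then $u_m(t_1)\wto z^i$ in $L^2(K_i)$;
\item[\rm(ii)] if $0\le t_0<t_1$ and $u_m(t_0)\wto z$ in $L^2(E)$, then $u_m(t_1)\to S_E(t_1-t_0)z$ in $L^2(E)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: the bodies.} Near $K_i$ set $w_m=u_m-G_m^i$ and $\Sigma_m=A(\nabla u_m)-A(\nabla G^i_m)$. By Lemma \ref{local} there are disjoint neighborhoods $U_i$ of the $K_i$ such that
\be\label{near}
\sup_{t\le t_1}\|w_m(t)\|_{L^{q_0}(U_i)}+\int_0^{t_1}\!\!\int_{U_i}\Sigma_m\cdot\nabla w_m\le c,
\ee
with $c$ independent of $m$. By \eqref{alg}, $\Sigma_m$ is bounded in $L^{p'}$, and its $L^2$ norm on the set $\{|\nabla G_m^i|\ge M\}$ is at most $cM^{(p-2)/2}$. By (b), the complement of this set in $(0,t_1)\times K_i$ has measure tending to $0$, for every $M$. Hence
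\be\label{noflux}
\Sigma_m\to0\quad\mbox{in }L^1((0,t_1)\times K_i).
\ee
Since $\pa_tw_m=\nabla\cdot\Sigma_m$, we get $w_m(t)\to z^i$ in the sense of distributions in the interior of $K_i$. By \eqref{near},
\be\label{still}
w_m(t)\wto z^i\quad\mbox{in }L^2(K_i),\qquad0\le t\le t_1.
\ee
This and (a) prove (i).

{\it Step 2: the boundary condition.} The sequence $u_m$ is bounded in
$$L^\infty(t_0,t_1;L^2(E))\cap L^p(t_0,t_1;V(E)).$$
On $E\cap U_i$ this follows from \eqref{near}, \eqref{alg} and (c). On the rest of $E$ it follows from Lemma \ref{local} with $v=0$ and $q=2$, starting from $t_0$, with $\zeta$ vanishing near the bodies and outside $E$.

Let $\vp\in V(U)$ be smooth up to the boundary and vanish outside $E\cup\bigcup K_i$. The restrictions of such fields are dense in $V(E)$, since distinct components of $U\setminus\bigcup K_i$ have disjoint closures. We claim that, for $t\in[t_0,t_1]$,
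\be\label{neum}
\int_E(u_m(t)-u_m(t_0))\cdot\vp+\int_{t_0}^t\!\int_EA(\nabla u_m)\cdot\nabla\vp\to0.
\ee
If $\vp$ vanishes near the bodies, the left-hand side is zero. By a partition of unity we may therefore assume $\vp\in C_0^\infty(U_i)$. We test $\pa_tw_m=\nabla\cdot\Sigma_m$ with $\vp$. The integrals over $K_i$ tend to $0$ by \eqref{noflux} and \eqref{still}. Outside $K_i$, the terms containing $G_m^i$ tend to $0$ by (c). What remains is \eqref{neum}.

{\it Step 3: the limit.} For $\vp\in C_0^\infty(E)$ the functions $(u_m(t),\vp)$ are equicontinuous. So, along a subsequence, $u_m(t)\wto u(t)$ in $L^2(E)$ for every $t\in[t_0,t_1]$. By the Aubin-Lions lemma the convergence is strong in $L^p(t_0,t_1;L^2(E))$, and we may assume that it is strong in $L^2(E)$ at almost every time $t'$.

We apply \eqref{loc1} with $q=2$ to two terms of the sequence, starting from such a time $t'$. It shows that, away from the bodies, $u_m(t_1)$ is a Cauchy sequence in $L^2$. By \eqref{alg} it also shows that $A(\nabla u_m)$ is a Cauchy sequence in $L^{p'}$, away from the bodies and for $t>t'$. As $A$ has a continuous inverse, the weak limit of $A(\nabla u_m)$ is $A(\nabla u)$. By \eqref{neum}, $u$ solves \eqref{weak} in $E$ with $f=0$ and $u(t_0)=z$. It is continuous in $L^2(E)$, since $u\in L^p(t_0,t_1;V(E))$ and $u_t\in L^{p'}(t_0,t_1;V(E)')$. Hence $u(t)=S_E(t-t_0)z$.

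Finally, $|u_m(t_1)|^2$ is equi-integrable on $E\cap U_i$, by \eqref{near} and (c). So $u_m(t_1)\to u(t_1)$ in $L^2(E)$. The limit does not depend on the subsequence.
\end{proof}

When there are no bodies we obtain the following statement.

\begin{corollary}\label{ws}
If $z_m\wto z$ in $L^2(U)$, then $S_U(t)z_m\to S_U(t)z$ in $L^2(U)$ for every $t>0$.
\end{corollary}

\section{Replacing a force by an initial datum}\label{hide}

We first treat a force concentrated at the final time. In this section $S=S_U$.

\begin{lemma}\label{delay}
Let $\psi\in L^2(U)$ vanish outside the open set $O$, let $\mathcal Z\subset L^2(U)$ be finite, and let $T,\ve>0$. There exists $g\in C_0^\infty(O)$ such that
$$\|S(T)(z+g)-S(T)z-\psi\|_2\le\ve\qquad\mbox{for all }z\in\mathcal Z.$$
\end{lemma}

\begin{proof}
By \eqref{contr} we may assume $\psi\in C_0^\infty(O)$ and $\mathcal Z\subset L^\infty(U)$, and it is enough to find $g\in L^2(O)$ with error $3\ve$. We write $T=T'+t$, with $t>0$ so small that
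\be\label{d1}
\|S(t)(S(T')z+\psi)-S(T)z-\psi\|_2\le\ve,\qquad z\in\mathcal Z.
\ee
Consider the cubes of a grid of side $\ell$ which meet the support of $\psi$. For small $\ell$ they lie in $O$. Let $K$ be the union of the closed balls of radius $\eta\ell$ with the same centers, where $\eta<\frac14$. Let $h_\ell$ be supported in $K$, constant on each ball, and with the same integral as $\psi$ on each cube. For fixed $\eta$ the fields $h_\ell$ are uniformly bounded and $h_\ell\wto\psi$ as $\ell\to0$. We set
$$z_\ell=S_{U\setminus K}(T')z\ \mbox{ in }U\setminus K,\qquad z_\ell=z+h_\ell\ \mbox{ in }K.$$
Since $|K|\le c\eta^n$, Lemma \ref{holes} allows us to fix $\eta$ so that, for all small $\ell$,
\be\label{d2}
\|z_\ell-S(T')z-h_\ell\|_2\le\ve,\qquad z\in\mathcal Z.
\ee
By Corollary \ref{ws} we can then fix $\ell$ so that
\be\label{d3}
\|S(t)(S(T')z+h_\ell)-S(t)(S(T')z+\psi)\|_2<\ve,\qquad z\in\mathcal Z.
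\ee
For each ball of $K$ we take a freezing sequence with melting time $T'$, and we let $g_m$ be the sum of their initial values. By Proposition \ref{frozen}, $S(T')(z+h_\ell+g_m)\wto z_\ell$ as $m\to\infty$. By Corollary \ref{ws}, $S(T)(z+h_\ell+g_m)\to S(t)z_\ell$ strongly. By \eqref{d1}--\eqref{d3}, the field $g=h_\ell+g_m$ has the required property for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
By \eqref{contr} we may assume that $\mathcal Z$ is finite and $f\in C_0^\infty((0,T)\times O)$. Let $t_j=jT/M$ and $\psi_j=\int_{t_{j-1}}^{t_j}f$, for $j=1,\dots,M$. Let $\tilde u$ start from $z$, evolve by $S$ between these times, and jump by $\psi_j$ at $t_j$. Set $F(t)=\int_{t_{j-1}}^tf$ on $[t_{j-1},t_j)$, $F(T)=0$, and $u=S^f(t)z$. Then $e=\tilde u+F-u$ is continuous in time and $e(0)=0$. By \eqref{alg} and Young's inequality,
$$\frac12\frac d{dt}\|e\|_2^2=-\big(A(\nabla\tilde u)-A(\nabla u),\nabla\tilde u-\nabla u+\nabla F\big)\le c\|\nabla F\|_p^p\le cM^{-p}.$$
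We fix $M$ so that $\|\tilde u(T)-u(T)\|_2\le\frac\ve2$.

By Lemma \ref{delay}, the jump at $t_M$ can be replaced by an additional jump at $t_{M-1}$. The new jump belongs to $C_0^\infty(O)$, is the same for all $z\in\mathcal Z$, and causes an error of at most $\frac\ve{2M}$. In the same way we move the total jump at $t_{M-1}$ to $t_{M-2}$, and so on. By \eqref{contr} the errors do not grow in time. After $M$ steps only a jump $g$ at $t=0$ is left.
\end{proof}

\section{Growth of the difference of two forced solutions}\label{amp}

In this section we work in $B$ with the Neumann condition. For $w,w'\in L^2(B)$ we write $w\leads w'$ if for every $\ve>0$ there exist $T$ and $f\in L^1(0,T;L^2(B))$ such that
$$\|S_B^f(T)w-w'\|_2\le\ve,\qquad\|S_B^f(T)0\|_2\le\ve.$$
By \eqref{contr}, this relation is transitive and closed in $L^2\times L^2$. A force can also add the same field to both solutions, because
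\be\label{kick}
S_B^{g/t}(t)z\to z+g\quad\mbox{in }L^2(B)\quad\mbox{as }t\to0.
\ee
For smooth $z$ and $g$ this is Lemma \ref{gap} with $Y(t')=z+t'g/t$ and $\sigma=0$. The general case follows from \eqref{contr}.

The sphere $|x|=2^{-1/n}$ divides $B$ into two parts of equal volume. Let $\Phi$ be equal to $1\in\C$ on the inner part and to $-1$ on the outer part. Let $\Pi w$ be the field obtained by replacing $w$ with its mean on each part.

\begin{lemma}\label{proj}
We have $w\leads\Pi w$ for every $w\in L^2(B)$.
\end{lemma}

\begin{proof}
We may assume that $w$ is bounded. Let $K\subset B$ be a shell centered at $0$, with inner radius $2^{-1/n}$. Let $w_K$ be equal to $w$ on $K$, and to the mean of $w$ on each component of $B\setminus K$. For large $T$ we have $S_{B\setminus K}(T)w=w_K$ in $B\setminus K$. Let $G_m$ be a freezing sequence for $K$ with melting time $T$. By Proposition \ref{frozen} and Corollary \ref{ws}, for $t>0$,
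$$S_B(T+t)(w+G_m(0))\to S_B(t)w_K,\qquad S_B(T+t)G_m(0)\to0.$$
By \eqref{kick}, $w\leads S_B(t)w_K$. We let $t$ and the thickness of $K$ tend to $0$.
\end{proof}

The next step exploits the vectorial character of the system. Let
$$b=e^{i\theta},\qquad\theta=\arcsin\frac{2-p}p,\qquad\mbox{so that}\quad\frac1{s_p}=\frac{1+\cos\theta}2.$$
The point $\sqrt{p-1}\,b$ lies on the circle of center $\frac p2$ and radius $\frac{2-p}2$. Hence it equals $\frac p2-\frac{2-p}2e^{2i\alpha}$ for some real $\alpha$. For $\xi,\omega\in\C$ we have $DA(\xi)\omega=|\xi|^{p-2}\big(\frac p2\omega-\frac{2-p}2\frac{\xi^2}{|\xi|^2}\bar\omega\big)$. Therefore
\be\label{twist}
DA(\xi)\omega=\sqrt{p-1}\,M^{p-2}\,b\,\omega\qquad\mbox{if }\xi=Me^{i\alpha}\frac\omega{|\omega|},\quad M>0,
\ee
where $\omega/|\omega|:=1$ if $\omega=0$.

We describe radial fields by the variable $y=n\log|x|<0$. For $Z\in H_0^1((-\infty,0);\C)$ we set
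$$w_Z=e^{-y/2}\big(Z'+\tfrac12Z\big),\qquad\mbox{so that}\quad\|w_Z\|_2^2=|B|\int_{-\infty}^0\big(|Z'|^2+\tfrac14|Z|^2\big)\,dy.$$
This is an isomorphism onto the radial fields of $L^2(B;\C)$ with zero mean. Its inverse is $Z(y)=e^{-y/2}\int_{-\infty}^ye^{y'}w\,dy'$. In particular
\be\label{Pi}
\Pi w_Z=\sqrt2\,Z(y_0)\,\Phi,\qquad y_0=-\log2.
\ee
The equation $Z_t=b(Z''-\frac14Z)$, with $Z=0$ at $y=0$, defines a contraction semigroup in $H_0^1$, given by
\be\label{kernel}
Z(t,y)=\frac{e^{-bt/4}}{\sqrt{4\pi bt}}\int_{-\infty}^0\Big(e^{-\frac{(y-y')^2}{4bt}}-e^{-\frac{(y+y')^2}{4bt}}\Big)Z(0,y')\,dy'.
\ee

\begin{lemma}\label{linear}
We have $w_{Z(0)}\leads w_{Z(L)}$ for every $Z(0)\in H_0^1$ and $L>0$.
\end{lemma}

\begin{proof}
By density we may assume $Z(0)\in C_0^\infty(-\infty,0)$. Then $Z$ and its derivatives have Gaussian decay in $y$, so $w=w_{Z(t)}$ is Lipschitz on $[0,L]\times\overline B$. One checks that $w_t=b(w_{yy}+w_y)$, and that $w_y=e^{-y/2}Z_t/b$ vanishes at $y=0$. In other words,
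$$w_t=\nabla\cdot\mathcal J,\qquad\mathcal J=b\,n^{-2}|x|^2\nabla w,$$
with zero flux on $\pa B$. For small $\nu>0$ and $0\le t\le T:=L/\nu$ we set $w^\nu(t)=w(\nu t)$ and $\mathcal J^\nu(t)=\nu\mathcal J(\nu t)$. Let $\omega$ be the radial derivative of $w^\nu$. For $|x|\ge\nu$ we define $\xi$ as in \eqref{twist}, with
$$\sqrt{p-1}\,M^{p-2}=\nu\,n^{-2}|x|^2,\qquad\mbox{so that}\quad M\ge c\,\nu^{-\frac1{2-p}}.$$
For $|x|<\nu$ we set $\xi=0$. Let $v$ be the radial field with radial derivative $\xi$ and $v=0$ at the origin, and let $\sigma=A(\nabla v)$. Both $\nabla v$ and $\sigma$ are bounded, and $\Gamma(\nabla v,\sigma)=0$.

For $|x|\ge\nu$, formula \eqref{twist} says that $\mathcal J^\nu=DA(\nabla v)\nabla w^\nu$. Since $\nabla w^\nu$ is bounded uniformly in $\nu$, we get
$$|A(\nabla v+\nabla w^\nu)-\sigma-\mathcal J^\nu|\le cM^{p-3}.$$
By \eqref{taylor}, it follows that $\Gamma(\nabla v+\nabla w^\nu,\sigma+\mathcal J^\nu)\le cM^{p-4}\le c\nu^2$. For $|x|<\nu$ the same quantity is bounded. As $n\ge2$, its integral over $(0,T)\times B$ is at most $c\nu$.

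Now we fix $\nu$. We approximate $v$ in $L^p(0,T;W^{1,p}(B))$ by a smooth $\tilde v$ which vanishes at $t=0$ and $t=T$. We approximate $\sigma$ in $L^{p'}$ by $\tilde\sigma\in C_0^\infty((0,T)\times B)$. The integral of $\Gamma$ is continuous on $L^p\times L^{p'}$. So it is at most $(c+1)\nu$ for both pairs
$$(\tilde v,\tilde\sigma),\qquad(\tilde v+w^\nu,\tilde\sigma+\mathcal J^\nu).$$
They satisfy the hypothesis of Lemma \ref{gap} with the same force $f=\tilde v_t-\nabla\cdot\tilde\sigma$. Since $\nu$ is arbitrary, the lemma is proved.
\end{proof}

\begin{proposition}\label{gain}
There exists $\delta>0$ such that $\Psi:=S_B(\delta)\Phi$ is not zero and has the following property. For all large $L$ there is $a\in\C\setminus\{0\}$ such that, with $\lambda=e^{-L/n}$,
$$a\,\Psi(\cdot/\lambda)\leads-\Phi,\qquad|a|\le c\sqrt L\,\lambda^{-n/s_p}.$$
\end{proposition}

\begin{proof}
Let $k=\frac1{2b}$, so that $0<{\rm Re}\,k<\frac12$. The functional $I(w_Z)=\int_{-\infty}^0e^{ky}Z\,dy$ is continuous for the $L^2$ norm of $w_Z$. An integration by parts gives
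$$\big(\tfrac12-k\big)I(\Phi)=\int_{-\infty}^0e^{(k+\frac12)y}\Phi\,dy=\frac{2^{\frac12-k}-1}{k+\frac12}\ne0.$$
The field $\Psi$ is radial and complex-valued, has zero mean, and tends to $\Phi$ as $\delta\to0$. We fix $\delta$ so that $I(\Psi)\ne0$, and we write $\Psi=w_{Z_*}$.

The field $\Psi(\cdot/\lambda)$, extended by zero, corresponds to $Z(0,y)=e^{-L/2}Z_*(y+L)$. We use \eqref{kernel} with $t=L$ and $y=y_0$, replace $y'$ by $y'-L$, and expand the squares. Since ${\rm Re}\,\frac1b>0$, dominated convergence gives, as $L\to\infty$,
$$Z(L,y_0)=\frac{e^{-\frac L2-\frac L4(b+\frac1b)}}{\sqrt{4\pi bL}}\Big(\big(e^{-ky_0}-e^{ky_0}\big)I(\Psi)+o(1)\Big).$$
The limit of the bracket is not zero. The numerator equals $e^{-L(1+\cos\theta)/2}=\lambda^{n/s_p}$. By Lemmas \ref{linear} and \ref{proj} and by \eqref{Pi}, we have $a\Psi(\cdot/\lambda)\leads\sqrt2\,aZ(L,y_0)\Phi$ for every $a\in\C$. We choose $a=-1/(\sqrt2\,Z(L,y_0))$.
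\end{proof}

From now on $\sex<s<s_p$. We set $\mu=|a|$ and we fix $L$ so large that
\be\label{sub}
\lambda<\tfrac12,\qquad\mu\lambda^{n/s}\le\tfrac12.
\ee
This is the only place where $s<s_p$ is used. Since $s>1$ and $\frac ns<\frac p{2-p}$, we also have
\be\label{sub2}
\mu\lambda^n\le\tfrac12,\qquad\tau:=\mu^{2-p}\lambda^p<1.
\ee
We extend the multiplication by $a$ from $\C$ to $\R^N$, as $\mu$ times a rotation, and define
$$Rz(x):=a\,z(x/\lambda),\qquad\Lambda:=\mu\lambda^{n/2}.$$
Thus $\|Rz\|_2=\Lambda\|z\|_2$, while $\|Rz\|_\sigma\le\frac12\|z\|_\sigma$ for $1\le\sigma\le s$.

\section{An unforced evolution which exchanges two states}\label{stage}

We now remove the force from Proposition \ref{gain}. The datum which replaces it will be stored in a union $H$ of small balls. The copies of $H$ belonging to the larger scales will still be frozen, so they appear as holes.

\begin{proposition}\label{one}
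For every $\ve>0$ there exist $T>0$, a finite disjoint union $H\subset B\setminus\{0\}$ of closed balls, and a smooth field $h$ supported in the interior of $H$, with the following properties. The sets $\lambda^iH$, $i\in\Z$, are pairwise disjoint and do not meet the spheres $\lambda^j\pa B$, $j\in\Z$. The domain
$$D:=B\setminus\bigcup_{i<0}\lambda^iH$$
is the complement of a system of holes in $B$. Denoting by $\langle h\rangle$ the mean of $h$ over $D$, each of the quantities
\be\label{four}
\|S_D(T+\delta)h-\Psi\|_{L^2(D)},\quad\|S_D(T)(h+R(\Psi1_D))\|_{L^2(D)},\quad\|\langle h\rangle\|_{L^2(D)},\quad\|\Psi\|_{L^2(B\setminus D)}
\ee
is at most $\ve$.
\end{proposition}

\begin{proof}
By Proposition \ref{gain}, followed by \eqref{kick} with $g=\Phi$, there are $T$ and $f$ for which
$$\|S_B^f(T)0-\Phi\|_2\qquad\mbox{and}\qquad\|S^f_B(T)R\Psi\|_2$$
are as small as we wish. We extend $f$ by zero to $(T,T+\delta)$, so that $S_B^f(T+\delta)0$ is close to $\Psi$. Let $\mathcal A=\{\lambda<|x|<1\}$. By \eqref{contr} we may assume that $f$ is smooth, with compact support in $(0,T)\times\bigcup_{0\le j<J}\lambda^j\mathcal A$ for some $J\ge1$.

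We fix distinct points $x^0,\dots,x^{J-1}$ of the open unit cube. We take $\eta$ so small that the balls of radius $3\eta$ centered at these points are disjoint and lie in the cube. Let $\mathcal Q$ be the family of the closed cubes of a grid of side $\ell$ which lie in $\mathcal A$. For small $\ell$ the cubes $\lambda^jQ$, with $Q\in\mathcal Q$ and $0\le j<J$, cover the spatial support of $f$. Let $K_j(Q)$ be the image of the closed ball of center $x^j$ and radius $\eta$ under the translation and dilation which map the unit cube onto $Q$. We set
$$H=\bigcup_{0\le j<J}\ \bigcup_{Q\in\mathcal Q}\lambda^jK_j(Q).$$
The part of $\lambda^iH$ in the shell $\lambda^k\mathcal A$ consists of the balls $\lambda^kK_{k-i}(Q)$ if $0\le k-i<J$, and is empty otherwise. This gives the geometric assertions, together with $|B\setminus D|\le cJ\eta^n$.

By Lemma \ref{holes} and \eqref{contr} we can fix $\eta$ so that, for all small $\ell$, the quantities
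\be\label{three}
\|S_D^f(T+\delta)0-\Psi\|_{L^2(D)},\qquad\|S^f_D(T)R(\Psi1_D)\|_{L^2(D)},\qquad\|\Psi\|_{L^2(B\setminus D)}
\ee
are as small as we wish.

Next we concentrate the force in $H$. At each time, let $\tilde f$ be zero outside $H$ and constant on each ball $\lambda^jK_j(Q)$, with the same integral as $f$ over $D\cap\lambda^jQ$. It is bounded uniformly in $\ell$. The sets $D\cap\lambda^jQ$ are connected and are similar to finitely many fixed sets. Poincar\'e's inequality on each of them gives
$$\Big|\int_D(\tilde f-f)\cdot e\Big|\le c\,\ell\,\|\nabla e\|_{L^p(D)},\qquad e\in V(D),$$
with $c$ independent of $\ell$. We take for $e$ the difference of the solutions with forces $\tilde f$ and $f$ and with the same datum. By monotonicity and \eqref{energy}, $\sup_t\|e(t)\|_2^2\le c\,\ell$. So we can fix $\ell$ such that the quantities \eqref{three} remain small with $\tilde f$ in place of $f$.

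Finally we apply Theorem \ref{force} in $D$, with the Neumann condition and the force $\tilde f$.We take for $O$ the interior of $H$, and $\mathcal Z=\{0,R(\Psi1_D)\}$. This gives $h$, and the first two bounds in \eqref{four} follow. The third follows from the first and the fourth, applied with a smaller $\ve$. Indeed $S_D$ preserves the integral and $\int_B\Psi=0$.
\end{proof}

Since $\lambda D=(D\cap B_\lambda)\setminus H$, we can define a map of $L^2(D)$ into itself by
$$\mathcal F(z):=S_D(T+\delta)(h+Rz).$$
It nearly exchanges $0$ and $\Psi$. An error may be multiplied by $\Lambda$ at each iteration, but extinction removes it at every second one. To see this, we fix $\ve$ so that
\be\label{eps}
(1+\Lambda(4\Lambda+2))\,\ve\le(c_0\delta)^{\frac1{2-p}},\qquad(4\Lambda+4)\,\ve<\tfrac12\|\Psi\|_2,
\ee
with $c_0$ from Lemma \ref{holes}. This is possible because $\Lambda$, $\delta$, $c_0$ and $\Psi$ do not depend on $\ve$. With norms in $L^2(D)$, we set
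$$\mathcal B_0=\{z:\|z\|\le4\ve\},\qquad\mathcal B_1=\{z:\|z-\Psi\|\le(4\Lambda+2)\ve,\ \|\langle z\rangle\|\le4\ve\}.$$
Both sets are weakly compact. By \eqref{four} and \eqref{eps}, the elements of $\mathcal B_1$ have norm larger than $\frac12\|\Psi\|_2>4\ve$.

\begin{lemma}\label{swap}
If $z\in\mathcal B_\iota$, with $\iota\in\{0,1\}$, then the ball of $L^2(D)$ with center $\mathcal F(z)$ and radius $\ve$ lies in $\mathcal B_{1-\iota}$.
\end{lemma}

\begin{proof}
In both cases $\|\langle z\rangle\|\le4\ve$. By \eqref{sub2} and \eqref{four},
$$\|\langle\mathcal F(z)\rangle\|\le\|\langle h\rangle\|+\mu\lambda^n\|\langle z\rangle\|\le3\ve.$$
If $z\in\mathcal B_0$, then $\|\mathcal F(z)-\Psi\|\le(4\Lambda+1)\ve$ by \eqref{contr} and \eqref{four}, and the claim follows. If $z\in\mathcal B_1$, then in the same way
$$\|S_D(T)(h+Rz)\|\le(1+\Lambda(4\Lambda+2))\ve.$$
By \eqref{eps} and Lemma \ref{holes}(ii), $\mathcal F(z)$ is constant. So it equals its mean and has norm at most $3\ve$.
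\end{proof}

\section{Non-uniqueness and extinction}\label{non}

We begin by assembling the initial datum. Let $W=\{1\le|x|\le1+\gamma\}$, with $\gamma\in(0,1)$ so small that no shell $\lambda^jW$ meets $H$. Let $K=H\cup\lambda W$. The sets $\lambda^iK$, $i\in\Z$, are pairwise disjoint finite unions of bodies, and they accumulate only at $0$ and at infinity. We define
$$T_k=\tau^k\,\frac{T+\delta}{1-\tau},\qquad\mbox{so that}\quad T_0-T_1=T+\delta.$$
For each body of $K$ we choose a freezing sequence with melting time $T_1$, and we call $g_m$ the sum of their initial values. The bodies which bound $D$ are $W$ and the holes of $D$; they belong to the sets $\lambda^iK$ with $i<0$. For each of them we choose a freezing sequence with melting time $T_0$, and we call $g_m^\pa$ the sum of their initial values. We set
\be\label{data}
z_{m,j}:=g_m^\pa+\sum_{0\le i<j}R^i(h+g_m)\in C_0^\infty(B_2),\qquad j\ge0.
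\ee
The state of a solution $u$ at the scale $k$ is
$$X_k(u):=\big(R^{-k}u(T_k)\big)\big|_D\in L^2(D).$$

\begin{proposition}\label{parity}
For all sufficiently large $m$ the following holds. If $j\ge0$ and $u$ is a bounded local solution in $B_2$ on $[0,T_0]$ with $u(0)=z_{m,j}$, then for $0\le k\le j$
$$X_k(u)\in\mathcal B_0\ \mbox{ if $j-k$ is even},\qquad X_k(u)\in\mathcal B_1\ \mbox{ if $j-k$ is odd}.$$
\end{proposition}

\begin{proof}
Suppose that the claim fails along a sequence $m\to\infty$. For each such $m$ we take a counterexample $(j,u)$ and the largest $k\le j$ for which the conclusion is false. By \eqref{scal}, $u_m(t):=R^{-k}u(\tau^kt)$ is a bounded local solution in $B_2$ on $[0,T_0]$, with datum
$$R^{-k}g_m^\pa+\sum_{-k\le i<j-k}R^i(h+g_m).$$

Each body which bounds $D$ belongs to some $\lambda^iK$ with $-J\le i<0$. If $i\ge-k$, the datum near it is $R^i(h+g_m)$, with melting time $T_{i+1}\ge T_0$. If $i<-k$, the datum near it is $R^{-k}g_m^\pa$, with melting time $T_{-k}\ge T_0$. We pass to a subsequence on which $\min\{k,J\}$ is constant. Then the hypotheses of Proposition \ref{frozen} hold for these bodies, with $U=B_2$ and any $t_1\le T_0$. We may also assume that one of the following two cases occurs for all $m$.

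{\it Case $k=j$.} Here $u_m(0)=0$ in $D$. By Proposition \ref{frozen}, $X_k(u)=u_m(T_0)|_D\to0$ in $L^2(D)$. So $X_k(u)\in\mathcal B_0$ for large $m$, a contradiction.

{\it Case $k<j$.} By the choice of $k$, we may assume that $X_{k+1}(u)\in\mathcal B_\iota$ and $X_k(u)\notin\mathcal B_{1-\iota}$, with $\iota$ independent of $m$. We may also assume that $X_{k+1}(u)\wto z\in\mathcal B_\iota$. The domain $D$ is the disjoint union of $\lambda D$, of $K$, and of the set
$$E=\{x\in D\setminus H:\ |x|>\lambda(1+\gamma)\}.$$
We compute the weak limit of $u_m(T_1)$ on each of them.

On $\lambda D$ we have $u_m(T_1)=RX_{k+1}(u)\wto Rz$. For the other two sets we use Proposition \ref{frozen} with $t_1=T_1$, adding the bodies of $K$ to those which bound $D$. Near $K$ the datum is $h+g_m$, so $u_m(T_1)\wto h$ on $K$. On $E$ the datum vanishes, since the terms with $i\ge1$ are supported in $B_\lambda$. Hence $u_m(T_1)\to0$ on $E$. Altogether,
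$$u_m(T_1)\wto h+Rz\quad\mbox{in }L^2(D).$$
Now we apply Proposition \ref{frozen} to $D$, on the interval $[T_1,T_0]$. It gives
$$X_k(u)=u_m(T_0)|_D\to\mathcal F(z)\quad\mbox{strongly in }L^2(D).$$
By Lemma \ref{swap}, $X_k(u)\in\mathcal B_{1-\iota}$ for large $m$, again a contradiction.
\end{proof}

The last lemma allows us to let $j\to\infty$ with $m$ fixed.

\begin{lemma}\label{limit}
Assume $0\in\O$. Let $z_j\in C_0^\infty(\O)$ converge in $L^s(\O)$ to a field $u_\circ$ with compact support. Suppose that, for every $\rho>0$, we have $z_j=u_\circ$ outside $B_\rho$ for all large $j$. Then a subsequence of $u_j(t)=S_\O(t)z_j$ converges in $L^2(\O)$, for every $t>0$, to a solution $u$ of \eqref{PF}. Moreover $u(t)\to u_\circ$ in $L^\sigma(\O)$ as $t\to0$, for $1\le\sigma\le s$.
\end{lemma}

\begin{proof}
By the Sobolev and H\"older inequalities,
$$\|u_j\|_2\le c\|\nabla u_j\|_p^\varrho\|u_j\|_s^{1-\varrho},\qquad\varrho=\frac{\frac1s-\frac12}{\frac1s-\frac1p+\frac1n}.$$
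With \eqref{free}, the energy identity gives $\frac d{dt}\|u_j\|_2^2\le-c\|u_j\|_2^{p/\varrho}$. We have $p/\varrho>2$ because $s>\sex$. Hence $\|u_j(t)\|_2$ is bounded uniformly in $j$ for each $t>0$. By \eqref{free}, so is $\|\nabla u_j(t)\|_p$.

We apply \eqref{loc2} with $v=0$ and $q=2$, taking $\zeta=0$ on $B_\rho$ and $\zeta=1$ outside $B_{2\rho}$. Since $\kappa>n$, we can arrange that $\|\nabla\zeta\|_\kappa\to0$ as $\rho\to\infty$. So the $L^2$ norms of $u_j(t)$ outside large balls are uniformly small. By Rellich's theorem, $u_j(t)$ is relatively compact in $L^2(\O)$. A diagonal argument along a sequence of times tending to $0$, together with \eqref{contr}, gives a subsequence which converges for all $t>0$. Its limit satisfies $u(t)=S_\O(t-t')u(t')$ for $0<t'<t$. By \eqref{free} and Fatou's lemma, $\|u(t)\|_\sigma\le\|u_\circ\|_\sigma$.

Now let $\rho$ be small, and choose $i$ such that $z_j=u_\circ$ outside $B_\rho$ for all $j\ge i$. We apply \eqref{loc2} to $u_j$ and $u_i$ and let $j\to\infty$. We obtain
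$$\|u(t)-u_i(t)\|^{2-p}_{L^2(\O\setminus B_{2\rho})}\le c(\rho)\,t.$$
Hence $u(t)\to u_\circ$ in measure as $t\to0$. Convergence in measure and the bound $\|u(t)\|_\sigma\le\|u_\circ\|_\sigma$ imply convergence in $L^\sigma(\O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $0\in\O$. We fix $m$ as in Proposition \ref{parity}. By \eqref{sub}, the fields \eqref{data} converge in $L^s$, as $j\to\infty$, to a field $z_{m,\infty}$. The series is locally finite away from $0$, so $z_{m,\infty}$ is smooth there. Given $\psi\in C_0^\infty(\O\setminus\{0\})$, we take $k$ so large that $\lambda^k\overline B_2$ lies in $\O$ and does not meet the support of $\psi$. We set
$$u_\circ=\psi+R^kz_{m,\infty},\qquad z_j=\psi+R^kz_{m,j}.$$
Since $\|R^kz_{m,\infty}\|_s\to0$ as $k\to\infty$, the data $u_\circ$ are dense in $L^s(\O)$.

For $z\in L^2(\O)$ we define
$$\mathcal N(z)=\|R^{-k}S_\O(T_k)z\|_{L^2(D)}.$$
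Proposition \ref{parity} applies to $R^{-k}S_\O(\tau^kt)z_j$. It gives
$$\mathcal N(z_j)\le4\ve\ \mbox{ for even }j,\qquad\mathcal N(z_j)\ge\tfrac12\|\Psi\|_2\ \mbox{ for odd }j.$$
Let $r\in[4\ve,\frac12\|\Psi\|_2]$. Since $\mathcal N$ is continuous, for every $j$ there is a point $\tilde z_j$ of the segment joining $z_j$ and $z_{j+1}$ with $\mathcal N(\tilde z_j)=r$. The sequence $\tilde z_j$ satisfies the hypotheses of Lemma \ref{limit}. It yields a solution $u^r$ with datum $u_\circ$, with all the stated properties, and such that
$$\|R^{-k}u^r(T_k)\|_{L^2(D)}=r.$$
Different values of $r$ give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
After a translation and a rescaling we may assume $\overline B_2\subset\O$. We choose $t_*>0$ such that $\|S_\O(2t_*)\Psi\|_2\ge\frac12\|\Psi\|_2$. Besides \eqref{eps}, we require $\ve$ to be so small that $S_\O(t_*)z=0$ whenever $\|z\|_2\le5\ve$. Let $u_{m,j}(t)=S_\O(t)z_{m,j}$. We claim that, for large $m$ and all $j$,
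\be\label{last}
\|u_{m,j}(T_0+t_*)-S_\O(t_*)X_0(u_{m,j})\|_2\le\ve.
\ee

Indeed, take any sequence $j=j(m)$. By Proposition \ref{parity} we may assume that $X_0(u_{m,j})$ converges weakly to some $z\in L^2(D)$. We apply Proposition \ref{frozen} with $U=\O$ and $t_1=T_0$. It shows that $u_{m,j}(T_0)$ tends weakly to $0$ on the bodies which bound $D$, and strongly to $0$ on $\O\setminus\overline B_{1+\gamma}$. Thus $u_{m,j}(T_0)\wto z$ in $L^2(\O)$. By Corollary \ref{ws}, both terms in \eqref{last} converge to $S_\O(t_*)z$, and the claim follows.

We fix such an $m$, for which Proposition \ref{parity} also holds. If $j$ is even, then $\|u_{m,j}(T_0+t_*)\|_2\le5\ve$ by \eqref{last}, and so $u_{m,j}(T_0+2t_*)=0$. If $j$ is odd, then $\|X_0(u_{m,j})-\Psi\|_{L^2(\O)}\le(4\Lambda+3)\ve$. By \eqref{last}, \eqref{contr} and \eqref{eps},
$$\|u_{m,j}(T_0+2t_*)\|_2\ge\tfrac12\|\Psi\|_2-(4\Lambda+4)\ve>0.$$
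We apply Lemma \ref{limit} to the even and to the odd indices separately. We obtain two solutions with the same datum $z_{m,\infty}$. The first is extinct at time $T_0+2t_*$, and the second is not.
\end{proof}

\end{document}
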